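\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bM}{\cM^{\dag}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\st}{_{\mathrm{st}}}
\newcommand{\fl}{_{\mathrm{fl}}}
\newcommand{\eps}{\varepsilon}

\title{Finite presentations of the fundamental group\\ in stable Morse and Floer theory}
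\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient flow of a Morse function gives a finite presentation of the fundamental group. For functions that are quadratic at infinity, Barraud and Bertuol recovered this group by means of a possibly infinite family of relations. We replace that family by an explicit finite one, derive numerical constraints, and extend the result to monotone Floer theory, with no auxiliary Morse function. A variant that needs no transversality recovers the fundamental group of every closed symplectic manifold from its Floer moduli spaces. We also prove that, in the stable setting, the group is not determined by the low dimensional moduli spaces and has no filtered version with the usual properties.
\end{abstract}

\tableofcontents

\section{Introduction}

A Morse function on a closed manifold $M$ describes the fundamental group as concretely as it describes the homology: the critical points of index $1$ provide generators, and those of index $2$ provide relations. The description of the homology survives in Floer theory. That of the fundamental group already fails for stable Morse functions, that is, Morse functions on $M\times\R^{N}$ that are quadratic at infinity. Indeed, Damian \cite{Da} found such functions with too few critical points to generate the group.

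Barraud \cite{Ba} showed that the right generators are the ``steps'', which are the arcs in the one dimensional spaces of augmentation like trajectories. Loops of steps form a free group $\cL$ that surjects onto $\pi_1(M)$. He worked on monotone or aspherical symplectic manifolds, and obtained a finite presentation with the help of an auxiliary Morse function on $M$. A Novikov version is given in \cite{BG}. For genuine Morse functions, see also \cite{Co} on continuation maps and \cite{CL,Fo} on the whole homotopy type.

An intrinsic description of the relations was found by Barraud and Bertuol \cite{BB}, for generic stable Morse data. It uses ``bouncing'' trajectories, and the ``crocodile walk'' $\Theta$, which turns a loop in $M$ into a loop of steps. They point out that their family of relations may be infinite, that it is unclear how to select a finite one, and that it gives neither numerical constraints nor control on the action. They expect their theorem to hold in Floer theory. The present paper addresses these points.

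\medskip

Throughout, $(M,\star)$ is a closed connected based manifold of real dimension $n$, and $\pi=\pi_1(M,\star)$. We write $\mu(\pi)$ for the minimal number of generators of $\pi$, and $\rho(\pi)$ for the minimal number of relations in a finite presentation of $\pi$.

\begin{theorem}\label{thm:finite}
Consider generic stable Morse data on $M$, or generic Floer data on $M$ if it is a monotone or aspherical symplectic manifold. Let $\ell_1,\dots,\ell_m$ be a basis of $\cL$. The bouncing trajectories define a finite graph $\Gamma^{\dag}\st$, from which Nielsen reduction produces explicit loops $r_1,\dots,r_k\in\cL$, with $k\le \rk\pi_1(\Gamma^{\dag}\st)-\mu(\pi)$, such that evaluation induces an isomorphism
\[
\big\langle\, \ell_1,\dots,\ell_m \ \big|\ \ell_1^{-1}\Theta(\ell_1),\dots,\ell_m^{-1}\Theta(\ell_m),\ r_1,\dots,r_k \,\big\rangle
\ \xrightarrow{\ \sim\ }\ \pi_1(M,\star).
\]
\end{theorem}

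The vertices and edges of $\Gamma^{\dag}\st$ are connected components of moduli spaces whenever these are finite in number, which is the case for generic stable Morse data. Otherwise one uses any sufficiently fine finite partition into open and closed subsets.

Let $\nu(y)$ be the number of steps through a critical point $y$ of index $1$.

\begin{theorem}\label{thm:count}
Under the assumptions of theorem \ref{thm:finite},
\begin{equation}\label{eq:gen}
\sum_{|y|=1}\nu(y)\ \ge\ \mu(\pi).
\end{equation}
When $\Gamma^{\dag}\st$ is built from connected components, we also have $k\ge\rho(\pi)$, and hence
\begin{equation}\label{eq:rel}
\rk\pi_1(\Gamma^{\dag}\st)\ \ge\ \mu(\pi)+\rho(\pi).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Ba,BB}, inequality \eqref{eq:gen} has an extra term $\nu(\star)$ on the left, counting steps through the base point. Inequality \eqref{eq:gen} also contains the theorem of \cite{Ba} that some $\nu(y)$ is positive when $\pi\ne1$. Bounds without multiplicities, in terms of smaller invariants of $\pi$, are due to Ono and Pajitnov \cite{OP}.
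\end{remark}

Steps only make sense under transversality, but the group can be recovered without them. Consider the spaces $\cM(x,M)$ of augmentation like trajectories, the spaces $\cM(M,y)$ of co-augmentation like trajectories, and the spaces $\cM(x,M)\times_M\cM(M,y)$ of bouncing trajectories. Their components are the vertices of three graphs $\Gamma\up$, $\Gamma\dn$ and $\Gamma^{\dag}$, whose edges record concatenation with flow lines. A few more vertices and edges account for the base point. Forgetting one half of a bouncing trajectory gives maps
\[
\Gamma\up\xleftarrow{\ p\up\ }\Gamma^{\dag}\xrightarrow{\ p\dn\ }\Gamma\dn .
\]
The same can be done with a finite partition $\cP$ into open and closed subsets in place of the components. We let
\[
G_{\cP}=\pi_1(\Gamma^{\dag})\,/\,(\ker p\up_*\cdot\ker p\dn_*).
\]

\begin{theorem}\label{thm:general}
Consider any stable Morse data on $M$. Alternatively, let $M$ be any closed symplectic manifold, with any non degenerate Hamiltonian and any compatible almost complex structure.
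\begin{enumerate}
\item If the moduli spaces involved have finitely many components, then $p\up_*$ and $p\dn_*$ are onto, and $\pi_1(M,\star)$ is the pushout of the finitely generated free groups
\[
\pi_1(\Gamma\up)\longleftarrow\pi_1(\Gamma^{\dag})\longrightarrow\pi_1(\Gamma\dn).
\]
\item In all cases, evaluation induces an isomorphism $\varprojlim_{\cP}G_{\cP}\to\pi_1(M,\star)$. More precisely, every sufficiently fine $\cP$ has a refinement $\cP'$ such that the image of $G_{\cP'}\to G_{\cP}$ maps isomorphically onto $\pi_1(M,\star)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that Floer moduli spaces have finitely many components, and this is the reason for the second statement. Virtual techniques are used once, in lemma \ref{lem:cont}, and only for closed holomorphic spheres.
\end{remark}

Theorem \ref{thm:finite} uses moduli spaces of dimension $n-1$ and $n$, and it ignores the action. One would prefer relations that come from spaces of dimension at most $2$, and a filtered theory. Neither exists in the stable setting.

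\begin{theorem}\label{thm:nogo}
Let $n\ge6$.
\begin{enumerate}
\item There are generic stable Morse data on $S^n$, and on a closed $n$-manifold with fundamental group of order $120$, whose critical points correspond, with the same indices and values, and whose moduli spaces of dimension at most $n-6$ are identical, together with their breaking maps. This includes trajectories with any number of bounces.
\item One cannot assign a group $\Pi(f,c)$ to each stable Morse function $f$ over $S^n$ and each regular value $c$ so that both of the following hold:
\begin{enumerate}
\item $\Pi(f_0,c_0)\cong\Pi(f_1,c_1)$ for every path $(f_t,c_t)$ in which $f_t$ is a fixed quadratic form outside a fixed compact set and $c_t$ is a regular value of $f_t$;
\item if $f$ is the stabilization of a Morse function $\varphi$ and $\varphi(\star)<c$, then $\Pi(f,c)\cong\pi_1(\{\varphi\le c\},\star)$.
\end{enumerate}
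\end{enumerate}
\end{theorem}

The idea of synchronizing an upward walk with a downward one is due to \cite{BB}, and it drives our proof too. What we add is that the two walks need only be $C^0$-close, and that only the components they visit matter. This removes the analysis of bifurcations, and with it the need for transversality.

\medskip

Sections \ref{sec:settings} and \ref{sec:moduli} describe the two settings and their moduli spaces. Section \ref{sec:gen} deals with the generators and proves \eqref{eq:gen}. Section \ref{sec:walks} extends the crocodile walk to non generic data. Section \ref{sec:rel} defines the relations and completes the proofs of the first three theorems. Theorem \ref{thm:nogo} is proved in the last section.

\section{Settings}\label{sec:settings}

\subsection{Stable Morse setting}

Let $q(x_+,x_-)=|x_+|^2-|x_-|^2$. As in \cite{BB}, stable Morse data consist of a Morse function $f$ on $M\times\R^{N_+}\times\R^{N_-}$ and a pseudo gradient $X$, standard in Morse charts, with $(f,X)=(q,\nabla q)$ outside a compact set. The index $|x|$ of a critical point is its Morse index minus $N_-$.

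Trajectories are flow lines of $-X$. A trajectory \emph{starts on $M$} if its initial point lies in $M\times0\times\R^{N_-}$, and \emph{ends on $M$} if its final point lies in $M\times\R^{N_+}\times0$. The projections of these points to $M$ are denoted by $\ev_-$ and $\ev_+$. A trajectory that does both has a length $T\ge0$.

Fix $R$ such that the compact set lies in $\{|x_+|<R,\ |x_-|<R\}$. Once $|x_-|\ge R$, this quantity grows forever, and the same holds for $|x_+|$ in backward time. So a trajectory that starts and ends at critical points or on $M$ stays in this bounded region.

\subsection{Floer setting}

Let $\omega$ be a symplectic form on $M$. Floer data consist of a Hamiltonian $H$ whose contractible $1$-periodic orbits are non degenerate, and of compatible almost complex structures $J_{r,t}$, $(r,t)\in[0,1]\times S^1$, with $J_{0,t}$ independent of $t$. A critical point is a capped orbit. Two cappings are identified if $\omega$ and $c_1$ vanish on their difference.

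Fix a cutoff function $\chi$ equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. Trajectories are finite energy solutions $u:\R\times S^1\to M$ of
\[
\partial_su+J_{\psi(s),t}(u)\big(\partial_tu-\psi(s)X_H(t,u)\big)=0,
\]
such that $\omega$ and $c_1$ vanish on the sphere formed by $u$ and the cappings of its ends. We take $\psi=1$ between two critical points, $\psi(s)=\chi(s)$ for trajectories that end on $M$, and $\psi(s)=\chi(-s)$ for those that start on $M$. Trajectories that do both have a length $T\ge0$, and $\psi(s)=\chi(s-T)\chi(-s-T)$. An end where $\psi$ vanishes is filled in with a marked point, at which $\ev_-$ or $\ev_+$ evaluates. The index $|x|$ is normalized to be the expected dimension of the space of trajectories from $x$ to $M$.

\section{Moduli spaces review}\label{sec:moduli}

\subsection{Trajectories and bouncing trajectories}

In both settings, $\cM(y,x)$, $\cM(x,M)$, $\cM(M,x)$ and $\cM(M,M)$ denote the spaces of trajectories with the indicated ends. They are compactified by broken trajectories and, in the Floer setting, by sphere bubbles. The first is taken modulo translation, and $\cM(x,x)=\varnothing$. We use the following standard facts, which require no transversality (see \cite{FO,FOOO1} for the Floer case).
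\begin{itemize}
\item These spaces are compact and metrizable. The evaluations are continuous, and the concatenation maps are associative embeddings.
\item The length $T:\cM(M,M)\to[0,\infty]$ is continuous. It vanishes only on constant trajectories, one for each point of $M$, and
\[
\{T=\infty\}=\bigcup_{x\in\cX}\cM(M,x)\times\cM(x,M)
\]
for a finite set $\cX$ of critical points. We take for $\cX$ all the critical points in the stable Morse setting, and those that contribute to this union in the Floer setting.
\item Trajectories lift to any covering of $M$, continuously in families, once a lift of one end is chosen.
\end{itemize}
We set $\cM(\star,\cdot)=\ev_-^{-1}(\star)$ and $\cM(\cdot,\star)=\ev_+^{-1}(\star)$. The space of bouncing trajectories is
\[
\bM(a,x)=\{(u,v)\in\cM(a,M)\times\cM(M,x):\ \ev_+(u)=\ev_-(v)\}.
\]
For a based loop $\gamma:[0,1]\to M$, we let
\[
\cM(\gamma,\cdot)=\{(t,u)\in[0,1]\times\cM(M,\cdot):\ \ev_-(u)=\gamma(t)\}.
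\]

Replacing $(f,X)$ by $(-f,-X)$, or $u(s,t)$ by $u(-s,-t)$, exchanges starts with ends and index $i$ with index $n-i$. Every statement below therefore has a \emph{mirror} statement.

\subsection{A continuation property}

Apart from compactness, the next lemma is the only analytic input of theorem \ref{thm:general}.

\begin{lemma}\label{lem:cont}
Let $\gamma$ be a smooth based loop. For arbitrary data, the zero length trajectories $(0,\star)$ and $(1,\star)$ lie in the same connected component of
\[
\{t=0\}\cup\{T=\infty\}\cup\{t=1\}\ \subset\ \cM(\gamma,M).
\]
\end{lemma}

\begin{proof}
Fix $T_0>0$. Let $(t(\lambda),T(\lambda))$, $\lambda\in[0,1]$, be a smooth path from $(0,0)$ to $(1,0)$ along the left, top and right sides of $[0,1]\times[0,T_0]$. It suffices to join the two trajectories by a continuum lying over this path. Indeed, a Hausdorff limit of such continua as $T_0\to\infty$ is a continuum contained in the set of the statement.

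In the stable Morse setting, let $\Phi_\lambda(v)$ be the $\R^{N_-}$ coordinate of the point reached from $(\gamma(t(\lambda)),0,v)$ after time $T(\lambda)$. Its zeros are the trajectories in question. It does not vanish for $|v|\ge R$, and $\Phi_0=\Phi_1=\Id$. By the continuation theorem of Leray and Schauder \cite{LS}, a homotopy of maps of non zero degree on a ball, with no zero on the boundary, has a continuum of zeros meeting both $\lambda=0$ and $\lambda=1$. This is the required continuum.

In the Floer setting, graphs of trajectories of length $T$ are holomorphic for an almost complex structure $\tilde J_T$ on $S^2\times M$. For $T\le T_0$, these structures are compatible with a family of cohomologous symplectic forms \cite[\S8.1]{MS}, which Moser's isotopy makes constant. Let $\mathcal N$ be the compact space of pairs $(\lambda,u)$, where $u$ is a genus zero stable $\tilde J_{T(\lambda)}$-holomorphic map in the class $[S^2\times\mathrm{pt}]$, with two marked points sent to $(-\infty,\gamma(t(\lambda)))$ and to $\{+\infty\}\times M$. It maps continuously to $\cM(\gamma,M)$.

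We use the two results on which the deformation invariance of Gromov--Witten invariants rests \cite{FO}, \cite[Ch.~14]{FOOO2}. First, such a parametrized space has an oriented Kuranishi structure, here of dimension $1$, whose boundary consists of the fibers over $\lambda=0$ and $\lambda=1$. Second, the boundary of a compact oriented Kuranishi space of dimension $1$ has virtual count zero.

Each of the two fibers is a single constant section. It is regular and has no automorphism, so it counts for $\pm1$. If the two sections were in different components of $\mathcal N$, some open and closed subset would contain exactly one of them. The Kuranishi structure restricts to this subset, and its boundary would have count $\pm1$, a contradiction.
\end{proof}

\subsection{Regular data}

In this subsection, $x$ and $y$ range over the critical points of index $0$ and $1$ respectively.

\begin{definition}\label{def:regular}
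The data are \emph{regular} if there are finitely many critical points of each index, and if the following statements and their mirrors hold, all the spaces being cut out transversely.
\begin{enumerate}
\item The spaces $\cM(y,x)$, $\cM(x,M)$, $\cM(\star,x)$ are finite, and $\cM(y,M)$, $\cM(\star,M)$ are compact $1$-manifolds with
\begin{align*}
\partial\cM(y,M)&=\textstyle\bigsqcup_x\cM(y,x)\times\cM(x,M),\\
\partial\cM(\star,M)&=\{\star\}\sqcup\textstyle\bigsqcup_x\cM(\star,x)\times\cM(x,M).
\end{align*}
\item For a $C^0$-dense set of based loops $\gamma$, called regular, $\cM(\gamma,y)$ is finite and $\cM(\gamma,x)$ is a compact $1$-manifold with
\[
\partial\cM(\gamma,x)=\{0,1\}\times\cM(\star,x)\ \sqcup\ \textstyle\bigsqcup_y\cM(\gamma,y)\times\cM(y,x).
\]
\end{enumerate}
\end{definition}

Generic data are regular in the stable Morse setting \cite{BB}, and in the monotone or aspherical Floer setting \cite{Ba,PSS,MS}. Theorems \ref{thm:finite} and \ref{thm:count} will be proved for all regular data. With the usual coherent orientations, the boundary formulas hold up to signs that depend only on the type of the term, and the two copies of $\cM(\star,x)$ have opposite signs.

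\section{Generators}\label{sec:gen}

\subsection{Steps and their number}

Assume that the data are regular. A \emph{step} is a component with non empty boundary of $\cM(\star,M)$ or of some $\cM(y,M)$ with $|y|=1$. Each end of a step is either the zero length trajectory $\star$, or a broken trajectory $(\beta,\alpha)$ with $\alpha\in\cM(x,M)$ and $|x|=0$. The steps are thus the edges of a finite graph $D$, whose vertices are $\star$ and the trajectories $\alpha$. The group of loops of \cite{Ba,BB} is $\cL=\pi_1(D,\star)$, and the evaluation $\cL\to\pi$ is induced by $\ev_+:D\to M$. The mirror graph is denoted by $U$.

We now show that the steps through $\star$ need not be counted. The proof adapts the classical argument that a map of degree one is onto on fundamental groups.

\begin{proof}[Proof of inequality \eqref{eq:gen}]
Let $D_0\subset D$ be formed by the vertices $\alpha$ and the steps through critical points. Join the image of each component of $D_0$ to $\star$ by a path, and let $\pi'\subset\pi$ be generated by the images of the fundamental groups of these components. It has at most $\sum\nu(y)$ generators, so it suffices to prove that $\pi'=\pi$. Let $\hat M\to M$ be the connected covering associated to $\pi'$. Then $\ev_+|_{D_0}$ has a lift $s:D_0\to\hat M$.

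By the formula for $\partial\cM(\star,M)$, the signed finite set
\[
P=\bigsqcup_{|x|=0}\cM(\star,x)\times\cM(x,M)
\]
has total count $\pm1$. Lift each $(\beta,\alpha)\in P$ so that it ends at $s(\alpha)$. For $\hat p\in\hat M$ above $\star$, let $d(\hat p)$ be the signed number of these lifts that start at $\hat p$.

Let $\gamma$ be a regular loop. Glue the manifolds $\cM(\gamma,x)\times\{\alpha\}$ and $\cM(\gamma,y)\times\sigma$, where $\sigma$ is a step through $y$, along their common boundary points. The result is a compact oriented $1$-manifold $P_\gamma$ with boundary $\{1\}\times P-\{0\}\times P$. It maps continuously to $D_0$, so $s$ determines a continuous lift of all its trajectories. On each component of $P_\gamma$, their starting points lie on a single lift $\hat\gamma$ of $\gamma$. Counting the boundary points of the components attached to $\hat\gamma$ gives $d(\hat\gamma(0))=d(\hat\gamma(1))$.

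Since $\hat M$ is connected, the integer valued function $d$ is constant on the fiber above $\star$. Its sum is $\pm1$, so the fiber is a single point and $\pi'=\pi$.
\end{proof}

\subsection{Graphs over the manifold}

The next notion allows us to treat regular and arbitrary data together. Let $(\tilde M,\tilde\star)$ be the universal covering, on which $\pi$ acts on the left.

\begin{definition}
A \emph{compact graph} consists of compact metrizable spaces $Z$ and $E$ of vertices and edges, continuous maps $\partial_0,\partial_1:E\to Z$, and a base vertex $\star$. We denote it by $Z$. It is a \emph{graph over $M$} if it is equipped with a continuous map $\tev:(Z,\star)\to(\tilde M,\tilde\star)$ whose projection $\ev:Z\to M$ satisfies $\ev\,\partial_0=\ev\,\partial_1$.
\end{definition}

We write $\ev(e)$ for $\ev(\partial_0e)$. The \emph{label} $g(e)\in\pi$ of an edge is defined by
\[
\tev(\partial_0e)=g(e)\,\tev(\partial_1e).
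\]
It is locally constant. We need two examples.

\paragraph{The flow model.} For arbitrary data, $Z\dn\fl$ has vertices and edges
\[
\{\star\}\sqcup\bigsqcup_{x\in\cX}\cM(M,x)
\qquad\text{and}\qquad
\bigsqcup_{y,x\in\cX}\cM(M,y)\times\cM(y,x)\ \sqcup\ \bigsqcup_{x\in\cX}\cM(\star,x).
\]
The edge $(u,\beta)$ runs from $u$ to the concatenation $u\beta$, and the edge $\beta\in\cM(\star,x)$ runs from $\star$ to $\beta$. Choose a lift of each critical point, and let $\tev(u)$ be the starting point of the lift of $u$ that ends there. Thus $\ev=\ev_-$.

\paragraph{The step model.} For regular data, $Z\dn\st$ has vertices
\[
\{\star\}\sqcup\bigsqcup_{|x|=0}\cM(M,x)\times\cM(x,M).
\]
Orient the steps arbitrarily. Let $\sigma$ be a step through $y$, from $(\beta_0,\alpha_0)$ to $(\beta_1,\alpha_1)$. It contributes the space of edges $\cM(M,y)\times\{\sigma\}$, where $(u,\sigma)$ runs from $(u\beta_0,\alpha_0)$ to $(u\beta_1,\alpha_1)$. The two ends of a step through $\star$ are already vertices, and this step contributes a single edge between them. There is an evident map of graphs $Z\dn\st\to D$.

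Choose a lift $\tilde p_\alpha$ of each $\ev_+(\alpha)$, with $\tilde p_\star=\tilde\star$. Let $\tev(u,\alpha)$ be the starting point of the lift of $u\alpha$ that ends at $\tilde p_\alpha$. Suppose that the lift of $\ev_+(\sigma)$ from $\tilde p_{\alpha_0}$ ends at $g\,\tilde p_{\alpha_1}$. Lifting the whole family $\sigma$ shows that every edge above $\sigma$ has label $g$. Products of labels therefore compute the evaluation $\cL\to\pi$.

\medskip

The mirror graphs over $M$ are denoted by $Z\up\fl$ and $Z\up\st$. For them, $\ev=\ev_+$.

\section{Crocodile walks}\label{sec:walks}

Fix a Riemannian metric on $M$. Each graph over $M$ is given a distance for which $\tev$ is $1$-Lipschitz. We always assume that $3\eps$ is smaller than the length of every non contractible loop of $M$.

\begin{definition}
An \emph{$\eps$-chain} $c$ in a compact graph is a sequence of vertices $\star=z_0,z_1,\dots,z_k=\star$ in which each transition is
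\begin{itemize}
\item either a \emph{slide}, meaning that $d(z_{i-1},z_i)<\eps$,
\item or a \emph{jump} along a specified edge, in either direction.
\end{itemize}
In a graph over $M$, the chain \emph{follows} a based loop $\gamma$ if there are compact intervals $I_0,\dots,I_k\subset[0,1]$ with
\begin{equation}\label{eq:intervals}
0\in I_0,\qquad I_{i-1}\cap I_i\ne\varnothing,\qquad 1\in I_k,
\end{equation}
such that $\gamma(I_i)$ lies in the open ball $B(\ev(z_i),\eps)$. The graph has the \emph{walk property} if every based loop is followed by an $\eps$-chain, for every $\eps$.
\end{definition}

The intervals may move back and forth along $[0,1]$. By the triangle inequality, it suffices to check the walk property on a $C^0$-dense set of loops.

Let $g(c)\in\pi$ be the product of the labels $g(e)^{\pm1}$ of the successive jumps of $c$.

\begin{lemma}\label{lem:class}
Every $\eps$-chain in a graph over $M$ follows some loop. If $c$ follows $\gamma$, then $g(c)=[\gamma]$.
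\end{lemma}

\begin{proof}
For the first claim, join the points $\ev(z_i)$ by minimizing geodesics.

For the second, let $a_i$ be the product of the labels met up to $z_i$, and let $\tilde p_i=a_i\,\tev(z_i)$. A jump does not move $\tilde p_i$, and a slide moves it by less than $\eps$. Let $\tilde\gamma$ be the lift of $\gamma$ from $\tilde\star$. The connected set $\tilde\gamma(I_i)$ lies in exactly one of the disjoint balls $B(b_i\tilde p_i,\eps)$, $b_i\in\pi$, and $b_0=1$. If $b_{i-1}=1$, a point of $I_{i-1}\cap I_i$ shows that $d(b_i\tilde p_i,\tilde p_i)<3\eps$, so $b_i=1$. Hence $[\gamma]\tilde\star$ is within $\eps$ of $\tilde p_k=g(c)\tilde\star$, and the two points are equal.
\end{proof}

Let $\gamma^*Z=\{(t,z):\ \ev(z)=\gamma(t)\}$. An edge $e$ with $\ev(e)=\gamma(t)$ defines a jump between $(t,\partial_0e)$ and $(t,\partial_1e)$.

\begin{proposition}\label{prop:stepwalk}
For regular data, $Z\dn\st$ and $Z\up\st$ have the walk property.
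\end{proposition}

\begin{proof}
This is the crocodile walk of \cite{Ba,BB}. For a regular loop $\gamma$, consider the compact $1$-manifold
\[
\bigsqcup_{|x|=0}\cM(\gamma,x)\times\cM(x,M)\ \subset\ \gamma^*Z\dn\st .
\]
By definition \ref{def:regular}, its boundary points, together with $(0,\star)$ and $(1,\star)$, are matched in pairs by jumps along steps. Start from $(0,\star)$, and alternately jump and run along an arc. This process stops at $(1,\star)$. Sampling the arcs finely gives an $\eps$-chain that follows $\gamma$. The upward case is the mirror statement.
\end{proof}

The steps used in this process form a loop $\Theta(\gamma)\in\cL$, which does not depend on $\eps$. It evaluates to $[\gamma]$ by lemma \ref{lem:class}. For $\ell\in\cL$, we write $\Theta(\ell)$ for the walk along $\ev_+(\ell)$, as in \cite{BB}. If this loop is not regular, any regular loop homotopic to it may be used, and theorem \ref{thm:finite} holds for every such choice.

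\begin{proposition}\label{prop:flowwalk}
For arbitrary data, $Z\dn\fl$ and $Z\up\fl$ have the walk property.
\end{proposition}

\begin{proof}
Let $\gamma$ be smooth. Choose $\delta>0$ such that $|t-t'|<\delta$ implies $d(\gamma(t),\gamma(t'))<\eps$. Consider the points of $\gamma^*Z\dn\fl$ that can be reached from $(0,\star)$ by jumps, and by moves that change $t$ by less than $\delta$ and $z$ by less than $\eps$. They form an open and closed set, whose characteristic function $\kappa$ is invariant under jumps.

The set in lemma \ref{lem:cont} is the union of the finitely many closed sets $\{t=0\}$, $\{t=1\}$ and $\cM(\gamma,x)\times\cM(x,M)$, $x\in\cX$. On these sets, consider respectively the continuous functions
\[
\kappa(0,\star),\qquad \kappa(1,\star),\qquad (t,u,v)\mapsto\kappa(t,u).
\]
They agree on the overlaps. Indeed, a trajectory broken at two points has the form $u\beta v$, and there is a jump from $(t,u)$ to $(t,u\beta)$. For a broken trajectory $uv$ over $t\in\{0,1\}$, there is a jump from $(t,\star)$ to $(t,u)$. We obtain a continuous function with values in $\{0,1\}$, and lemma \ref{lem:cont} gives $\kappa(1,\star)=\kappa(0,\star)=1$.

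So there is a sequence of such jumps and moves $(t_i,z_i)$ from $(0,\star)$ to $(1,\star)$. The $z_i$ form an $\eps$-chain. It follows $\gamma$, with $I_i$ the segment between $t_i$ and $t_{i+1}$, and $I_k=\{1\}$. The upward case is the mirror statement.
\end{proof}

\section{Relations}\label{sec:rel}

\subsection{The bouncing graph}

Let $Z\up$ and $Z\dn$ be two graphs over $M$. Their \emph{bouncing graph} is the compact graph with base vertex $(\star,\star)$ and
\[
Z^{\dag}=Z\up\times_MZ\dn,\qquad
E^{\dag}=(E\up\times_MZ\dn)\ \sqcup\ (Z\up\times_ME\dn).
\]
The two kinds of edges are called upper and lower. The projection $p\up$ to $Z\up$ collapses the lower edges, and the projection $p\dn$ to $Z\dn$ collapses the upper ones.

For the flow models, $Z^{\dag}$ is the disjoint union of a point and of the spaces $\bM(a,x)$, $\cM(a,\star)$, $\cM(\star,x)$, with $a,x\in\cX$. For the step models, apart from finite sets, $Z^{\dag}$ consists of copies of $\bM(a,x)$ with $(|a|,|x|)=(n,0)$, and $E^{\dag}$ consists of copies of $\bM(a,x)$ with $(|a|,|x|)=(n-1,0)$ or $(n,1)$.

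Define a locally constant map $h:Z^{\dag}\to\pi$ by $\tev(z)=h(z,w)\,\tev(w)$.

\begin{definition}
A \emph{partition} $\cP$ divides the vertices and the edges of $Z\up$, $Z\dn$ and $Z^{\dag}$ into finitely many non empty open and closed \emph{pieces}. We require that upper and lower edges lie in different pieces, and that $\partial_0,\partial_1,p\up,p\dn$ send pieces into pieces. The partition is \emph{adapted} if the labels $g$ and the map $h$ are constant on the pieces.
\end{definition}

Any finite decompositions into open and closed sets are refined by an adapted partition. To see this, first refine them by the level sets of $g$ and $h$. Then refine $E\up$, $E\dn$, $Z^{\dag}$ and $E^{\dag}$, in this order, by the preimages of pieces. Adapted partitions thus form a directed set, which is cofinal among all partitions. If the six spaces have finitely many components, the components form an adapted partition.

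The pieces of $\cP$ are the vertices and edges of three finite based graphs, with maps
\[
\Gamma\up\xleftarrow{\ p\up\ }\Gamma^{\dag}\xrightarrow{\ p\dn\ }\Gamma\dn .
\]
Fundamental groups are taken at the base vertices. Let $K\up,K\dn$ be the kernels of $p\up_*,p\dn_*$, and let $F\up,F\dn$ be their images. Then
\begin{equation}\label{eq:G}
G_{\cP}=\pi_1(\Gamma^{\dag})/K\up K\dn=F\dn/p\dn_*(K\up)=F\up/p\up_*(K\dn).
\end{equation}

When $\cP$ is adapted, the product of the labels defines morphisms $\ev_*$ from $\pi_1(\Gamma\up)$ and $\pi_1(\Gamma\dn)$ to $\pi$. For upper and lower edges respectively, we have
\[
h(\partial_0e,w)=g(e)\,h(\partial_1e,w),\qquad h(z,\partial_1e)=h(z,\partial_0e)\,g(e).
\]
Since $h(\star,\star)=1$, it follows that $\ev_*p\up_*=\ev_*p\dn_*$ on $\pi_1(\Gamma^{\dag})$. This morphism kills $K\up$ and $K\dn$, so it induces $\ev_*:G_{\cP}\to\pi$.

If $\eps$ is smaller than the distances between pieces, the jumps of an $\eps$-chain $c$ form a based loop in the corresponding finite graph. Its class $w(c)$ is called the \emph{word} of $c$. Note that $\ev_*w(c)=g(c)$.

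\begin{theorem}\label{thm:abstract}
Suppose that $Z\up$ and $Z\dn$ have the walk property, and let $\cP$ be adapted.
\begin{enumerate}
\item There are $\eps>0$ and a morphism $\theta:\pi\to G_{\cP}$ with $\ev_*\theta=\Id$, such that the word of every $\eps$-chain $c$ in $Z\dn$ lies in $F\dn$ and represents $\theta(g(c))$. The same holds for $Z\up$ and $F\up$.
\item There is a refinement $\cP'$ for which the map $G_{\cP'}\to G_{\cP}$ equals $\theta\,\ev_*$.
\item If the pieces of $Z^{\dag}$ are connected, $\ev_*:G_{\cP}\to\pi$ is an isomorphism.
\item If the pieces of $Z\dn$ are connected, $F\dn=\pi_1(\Gamma\dn)$. The same holds for $Z\up$.
\end{enumerate}
\end{theorem}

\subsection{Generators for the relations}\label{sec:explicit}

Before proving this, we define the objects of theorem \ref{thm:finite}. Partition the step models by the fibers of their maps to $U$ and $D$, so that $\Gamma\up\subset U$ and $\Gamma\dn\subset D$. Partition the vertices and edges of their bouncing graph into components if these are finite in number, and in any adapted way otherwise. The resulting finite graph is $\Gamma^{\dag}\st$.

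By Nielsen's theorem \cite[Prop.~I.2.12]{LyS}, the finitely generated free group $\pi_1(\Gamma^{\dag}\st)$ has a basis $e_1,\dots,e_b$ such that $p\up_*$ kills $e_1,\dots,e_k$ and sends $e_{k+1},\dots,e_b$ to a basis of the free group $F\up$. Such a basis is computed from any other by Nielsen reduction of its image. We set
\[
r_j=p\dn_*(e_j)\in\cL,\qquad 1\le j\le k .
\]
The elements $e_1,\dots,e_k$ normally generate $K\up$, so
\begin{equation}\label{eq:pres}
G_{\cP}=F\dn/\langle\!\langle r_1,\dots,r_k\rangle\!\rangle,\qquad k=\rk\pi_1(\Gamma^{\dag}\st)-\rk F\up .
\end{equation}
In words, $r_j$ is the lower part of a loop of bouncing trajectories whose upper part cancels. These loops take the place of the trees of matching patches of \cite{BB}.

\subsection{Preparation lemmas}

The first lemma is a discrete form of the synchronization lemma of \cite{BB}, also known as the mountain climbing lemma.

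\begin{lemma}\label{lem:sync}
Let $I_0,\dots,I_k$ and $J_0,\dots,J_l$ be two sequences of compact intervals satisfying \eqref{eq:intervals}. There is a lattice path from $(0,0)$ to $(k,l)$, changing one coordinate by $\pm1$ at a time, along which $I_i\cap J_j\ne\varnothing$.
\end{lemma}

\begin{proof}
Enlarge the intervals to relatively open ones, without creating new intersections. Choose $s_i\in I_{i-1}\cap I_i$ and $t_j\in J_{j-1}\cap J_j$, all distinct and in $(0,1)$. Put $s_0=t_0=0$ and $s_{k+1}=t_{l+1}=1$. Let $a:[0,k+1]\to[0,1]$ and $b:[0,l+1]\to[0,1]$ interpolate these values linearly. Then $a([i,i+1])\subset I_i$ and $b([j,j+1])\subset J_j$.

The set $\{a(s)=b(t)\}$ meets each unit square in a segment or not at all. Apart from $(0,0)$ and $(k+1,l+1)$, it contains no lattice point and no boundary point of the rectangle. It is therefore a compact $1$-manifold whose boundary consists of these two corners. The squares crossed by the arc that joins them give the path.
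\end{proof}

For $\eta>0$, define a compact graph $Z^{\dag}_\eta\supset Z^{\dag}$ by allowing the two evaluations of a vertex or an edge to be at distance at most $\eta$, instead of being equal.

\begin{lemma}\label{lem:thick}
For $\eta$ small enough, the quotient map $Z^{\dag}\to\Gamma^{\dag}$ extends to a locally constant map of graphs $Z^{\dag}_\eta\to\Gamma^{\dag}$ that commutes with the projections to $\Gamma\up$ and $\Gamma\dn$.
\end{lemma}

\begin{proof}
The pieces are finitely many disjoint compact sets, so the quotient map extends to a locally constant map on a neighbourhood of the vertices and of the edges. Commutation with $\partial_0,\partial_1,p\up,p\dn$ amounts to finitely many equalities between locally constant maps. They hold on $Z^{\dag}$ and $E^{\dag}$, hence on neighbourhoods of these sets. By compactness, these neighbourhoods contain the vertices and edges of $Z^{\dag}_\eta$ for small $\eta$.
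\end{proof}

Fix such an $\eta$, and give $Z\up\times Z\dn$ the maximum of the two distances. Fix $\eps\le\eta/3$ so small that two vertices of $Z\up$, $Z\dn$ or $Z^{\dag}_\eta$ at distance less than $\eps$ have the same image in the corresponding finite graph.

\subsection{Homotopy lemma}

\begin{lemma}\label{lem:homotopy}
Let $\gamma$ and $\gamma'$ be based loops at $C^0$-distance at most $\eps$. Let $c\up$ be an $\eps$-chain in $Z\up$ that follows $\gamma$, and $c\dn$ an $\eps$-chain in $Z\dn$ that follows $\gamma'$. Then $w(c\up)\in F\up$, $w(c\dn)\in F\dn$, and these words represent the same element of $G_{\cP}$.
\end{lemma}

\begin{proof}
Write $c\up=(z_i)$ and $c\dn=(z'_j)$, and apply lemma \ref{lem:sync} to their intervals. At each point $(i,j)$ of the lattice path, a time $t\in I_i\cap J_j$ shows that $d(\ev(z_i),\ev(z'_j))<3\eps$. So $(z_i,z'_j)$ is a vertex of $Z^{\dag}_\eta$. Each move of the path is a slide or a jump in one coordinate, so these pairs form an $\eps$-chain in $Z^{\dag}_\eta$.

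By lemma \ref{lem:thick}, this chain defines an element $\lambda\in\pi_1(\Gamma^{\dag})$. Its projection to $\Gamma\up$ runs through the jumps of $c\up$ from the first to the last, possibly with backtracking. Hence $p\up_*(\lambda)=w(c\up)$, and likewise $p\dn_*(\lambda)=w(c\dn)$. The conclusion follows from \eqref{eq:G}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of theorem \ref{thm:abstract}]
(1) Given a based loop $\gamma$, choose $\eps$-chains $c\up$ and $c\dn$ that follow it. By lemma \ref{lem:homotopy} with $\gamma'=\gamma$, their words have the same class $\theta(\gamma)\in G_{\cP}$. Since either chain can be changed while the other is kept, this class depends on neither.

The same lemma gives $\theta(\gamma)=\theta(\gamma')$ when the two loops are $\eps$-close. So $\theta(\gamma)$ depends only on the homotopy class of $\gamma$. The concatenation of two chains follows the concatenation of their loops, so $\theta$ is a morphism. The other assertions follow from lemmas \ref{lem:class} and \ref{lem:homotopy}.

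(2) Split each piece of $Z^{\dag}$ into the classes of vertices that can be joined by a sequence of slides. These classes are open, hence closed and finite in number. Refine the partition of $E^{\dag}$ accordingly, and call the result $\cP'$.

Let $\lambda$ be a based loop in the graph $\Gamma^{\dag}$ of $\cP'$. Choose a representative of each of its edges, and join consecutive representatives by slides. This gives an $\eps$-chain in $Z^{\dag}$. Its projection to $Z\dn$ is an $\eps$-chain $c$, in which the upper jumps have become trivial slides. We have $g(c)=\ev_*(\lambda)$, and $w(c)$ represents the image of $\lambda$ in $G_{\cP}$. By (1), this image is $\theta(\ev_*\lambda)$.

(3) Any two points of a connected piece are joined by slides, so $\cP'=\cP$ in (2). Thus $\theta\,\ev_*=\Id$.

(4) For the same reason, every based loop of $\Gamma\dn$ is the word of an $\eps$-chain in $Z\dn$. It lies in $F\dn$ by (1).
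\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
By proposition \ref{prop:stepwalk}, theorem \ref{thm:abstract} applies to the partition of section \ref{sec:explicit}. Let $\bar\cL$ be the group presented in the statement. The loops $r_j$ evaluate trivially because $\ev_*p\dn_*=\ev_*p\up_*$. So do the loops $\ell_i^{-1}\Theta(\ell_i)$, by lemma \ref{lem:class}. Hence the evaluation is defined on $\bar\cL$.

By \eqref{eq:pres}, the inclusion $F\dn\subset\cL$ induces a morphism $G_{\cP}\to\bar\cL$. Let $\bar\theta:\pi\to\bar\cL$ be its composition with $\theta$. Then $\ev_*\bar\theta=\Id$. Moreover, $\Theta(\ell_i)$ is the word of an $\eps$-chain $c$ with $g(c)=\ev_*\ell_i$, so
\[
\bar\theta(\ev_*\ell_i)=\Theta(\ell_i)=\ell_i\quad\text{in }\bar\cL .
\]
Thus $\bar\theta$ is the inverse of $\ev_*$. Finally, $F\up$ surjects onto $\pi$, so $\rk F\up\ge\mu(\pi)$, and \eqref{eq:pres} gives the bound on $k$.
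\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:count}]
When the pieces are components, $G_{\cP}\cong\pi$ by theorem \ref{thm:abstract}(3). Then \eqref{eq:pres} is a finite presentation of $\pi$ with $k$ relations. Hence $k\ge\rho(\pi)$, which implies \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:general}]
The graphs of the statement are those of the flow models, to which theorem \ref{thm:abstract} applies by proposition \ref{prop:flowwalk}.

Suppose that the vertex and edge spaces have finitely many components, and take the partition into components. Then $p\up_*$ and $p\dn_*$ are onto by (4). Their pushout is therefore $G_{\cP}$, which is $\pi$ by (3).

In general, the limit may be computed on adapted partitions. The maps $\ev_*$ commute with refinement. So do the maps $\theta=\theta_{\cP}$, since a sufficiently fine chain computes two of them at once. They define a right inverse of $\ev_*:\varprojlim G_{\cP}\to\pi$. If a compatible family $(a_{\cP})$ evaluates to $a$, then (2) gives $a_{\cP}=\theta_{\cP}(a)$ for every $\cP$. So $\ev_*$ is an isomorphism. Again by (2), the image of $G_{\cP'}$ in $G_{\cP}$ is $\theta_{\cP}(\pi)$, which $\ev_*$ maps isomorphically onto $\pi$.
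\end{proof}

\section{Obstructions}

Both parts of theorem \ref{thm:nogo} come from one example. As in \cite{Da}, it uses stabilization to cancel critical points that cannot be cancelled on the manifold itself.

We take $N_+=N_-=3$. The \emph{stabilization} of a Morse function $\varphi$ with pseudo gradient $\xi$ is
\[
\hat\varphi=\zeta\varphi+q,\qquad \hat\xi=\zeta\xi+\nabla q .
\]
Here $\zeta:\R^6\to[0,1]$ has compact support, equals $1$ near the compact set $\{|q|\le2,\ |x_+||x_-|\le1\}$, and satisfies $\max|\varphi|\cdot|d\zeta|<|\nabla q|$ away from $0$. These are stable Morse data with the same critical points as $\varphi$. Their trajectories project to reparametrized pieces of trajectories of $-\xi$.

\subsection{A sphere and a homology sphere}

The presentation $\langle a,b\mid a^3=b^5=(ab)^2\rangle$ of the binary icosahedral group defines an acyclic $2$-complex. Thicken it to a handlebody $A\subset\R^n$ with handles of index at most $2$, and let $\Sigma$ be the double of $A$. Then $\pi_1(\Sigma)=\pi_1(A)$ has order $120$.

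Choose Morse--Smale data $(\varphi',\xi')$ on $\Sigma$, with no critical value in $[-1,1]$, such that $A_-=\{\varphi'\le-1\}$ and $A_+=\{\varphi'\ge1\}$ are copies of $A$. We arrange that the critical points in $A_-$ have index at most $2$ and those in $A_+$ have index at least $n-2$. They are called \emph{low} and \emph{high} respectively. Pick a flow line $L$ from a maximum to a minimum, and a base point $\star\in L$ in the interior of $A_-$.

Let $O$ be the union of $A_-$, $A_+$ and a flow box $D^{n-1}\times[-1,1]$ around $L$. It is a boundary connected sum of two copies of $A$, so a neighbourhood of $O$ embeds in $S^n$. Let $C$ be the closure of $S^n\setminus O$. It is acyclic by Alexander duality. It is simply connected, since $O$ has a spine of codimension at least $3$. Hence $C$ is contractible. Its boundary consists of the side of the flow box and of two punctured homology spheres $Y_\pm\subset\partial A_\pm$. In particular, $H_*(C,Y_-)=0$.

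Extend $(\varphi',\xi')$ from a neighbourhood of $O$ to Morse data $(\varphi,\xi)$ on $S^n$, Morse--Smale in $C$, with $|\varphi|<1$ on $C\setminus(Y_-\cup Y_+)$. Choose $0<c<1$ such that the critical values of $\varphi|_C$ lie in $(-c,c)$, and let
\[
\hat V=C\times\{|x_+||x_-|\le1\},\qquad V=\hat V\cap\{|\varphi+q|\le c\}.
\]
The set $V$ is compact, and $\hat\varphi=\varphi+q$ near it.

\begin{lemma}\label{lem:cancel}
There is a function $f$, equal to $\hat\varphi$ outside a compact subset $K$ of the interior of $V$, which has no critical point in $V$ and satisfies $|f|<c$ on $K$.
\end{lemma}

\begin{proof}
The field $W=(1-\varphi^2)\xi+\nabla q$ is tangent to all the faces of $\hat V$, and $\varphi+q$ increases strictly along it away from its zeros. These zeros are the critical points of $\varphi|_C$ and the sets $Y_\pm\times0$, and the latter lie outside $V$. So $V$ is a cobordism between the levels $V_\pm=V\cap\{\varphi+q=\pm c\}$, trivialized by $W$ along its lateral boundary.

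The bounded trajectories of $W$ lie in $C\times0$. The Morse complex of $V$ is therefore that of $\varphi|_C$ shifted by $3$, and
\[
H_{*+3}(V,V_-)=H_*(C,Y_-)=0 .
\]

If a trajectory of $-W$ stays above the level $c$, then $x_-=0$ along it, and $\varphi$ decreases to a limit at least $c$. This forces $\varphi\equiv1$. Together with the symmetric argument, this shows that the orbits in $\hat V$ that miss $V$ are those in $Y_+\times\R^3\times0$ and $Y_-\times0\times\R^3$. These two sets are closed subsets of $\partial\hat V$, so removing them does not change the homotopy type of $\hat V$. What remains deformation retracts onto $V$ along the flow. Hence $V$ is contractible.

All the critical points in $V$ have Morse index and coindex at least $3$, so $V_-$ and $V_+$ are simply connected too. The relative $h$-cobordism theorem \cite{Sm,Mi} says that a simply connected cobordism of dimension at least $6$, with simply connected ends and vanishing relative homology, is a product, compatibly with a given trivialization of its lateral boundary. This yields a function on $V$ without critical points that equals $\hat\varphi$ near $\partial V$. It has no interior extremum, so $|f|<c$ in the interior.
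\end{proof}

By a partition of unity, $f$ has a pseudo gradient $X$ equal to $\hat\xi$ outside a compact subset of the interior of $V$. Use the same $\zeta$ on both manifolds. Then the data $(f,X)$ on $S^n$ and $(\hat\varphi',\hat\xi')$ on $\Sigma$ coincide over a neighbourhood of $O$, and all their critical points lie over $O$.

\subsection{Proof of theorem \ref{thm:nogo}}

\begin{proof}
(1) The spaces of the statement are $\cM(a,b)$ and
\[
\cM(a,M)\times_M\cM(M,M)\times_M\dots\times_M\cM(M,b),
\]
where each of $a$ and $b$ is a critical point, $\star$ or $M$. Each bounce adds $1$ to the expected dimension. If $a$ is high or $M$, and $b$ is low or $M$, this dimension is at least $(n-2)-2-1=n-5$. So in a space of expected dimension at most $n-6$, either $a$ is low or $\star$, or $b$ is high or $\star$.

The set $A_-$ is invariant under the downward flow, $A_+\cup L$ is invariant under the upward flow, and a bounce does not change the projection to $M$. So the trajectories stay over $A_-$ in the first case, and over $A_+\cup L$ in the second. In both cases they stay over $O$, where the two sets of data coincide. The moduli spaces and their breaking maps are thus identical.

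It remains to achieve genericity. Only finitely many spaces are concerned. By compactness, their trajectories stay over a given small neighbourhood of $O$ under small perturbations. Consider the pairs of small perturbations of the two sets of data, base points included, that agree over this neighbourhood. The projection of this set of pairs to either factor is open, because a perturbation can be carried to the other manifold by a cutoff function. So a generic pair is generic in both factors.

(2) Suppose that $\Pi$ exists. The functions $(1-t)\hat\varphi+tf$ equal $\hat\varphi$ outside $K$ and take values in $(-c,c)$ on $K$. So $\pm c$ are regular values of all of them. Moreover, $f$ has no critical value in $[-c,c]$. Properties (a) and (b) give
\[
\pi_1(\{\varphi\le-c\})\cong\Pi(\hat\varphi,-c)\cong\Pi(f,-c)\cong\Pi(f,c)\cong\Pi(\hat\varphi,c)\cong\pi_1(\{\varphi\le c\}).
\]
The first group is $\pi_1(A_-)$, which has order $120$. The last one is $\pi_1(S^n\setminus A_+)$, which is trivial. This is a contradiction.
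\end{proof}

\end{document}
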